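\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Global singular limits for energy-critical CGL equations]
{Global singular limits and sharp rates for energy-critical complex Ginzburg--Landau equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

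\begin{abstract}
We prove the strong inviscid limit for the energy-critical complex Ginzburg--Landau equation in every dimension $d\ge3$, for arbitrary data in $\dot H^1$ and independently varying coefficients. If the limiting Schr\"odinger solution scatters, the convergence holds on the whole half-line in the critical spacetime norms, and also in $L^\infty_t\dot H^1_x$ after an explicit linear correction. We find the exact time scale on which the correction can be omitted. For the vanishing of the diffusion, we determine the size of the error for every datum when $d\le6$, and we characterize a range of algebraic rates in all dimensions. We also deduce from the Schr\"odinger theory global spacetime bounds that depend only on the energy and not on the viscosity. The zero-dispersion limit is obtained in all dimensions, globally in time. These results extend theorems of Gao, Xin and Zheng, which concern $3\le d\le 6$, data in $H^1$ and compact time intervals.

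\medskip
\noindent\textbf{Keywords}: Complex Ginzburg--Landau equation, energy-critical Schr\"odinger equation, inviscid limit, scattering, convergence rate.

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020).} 35Q56, 35Q55, 35B25.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the passage from the energy-critical complex Ginzburg--Landau (CGL) equation to the nonlinear Schr\"odinger (NLS) and heat equations. Gao, Xin and Zheng \cite{GXZ} recently proved strong convergence in both limits for $H^1$ data, in dimensions three to six, on compact time intervals. Their work leads to three questions. Does the convergence hold for all data of finite energy and in all dimensions? For how long is the approximation valid? What is the true size of the error? We address all three.

Let $d\ge3$, $p=4/(d-2)$ and $f(u)=|u|^pu$. With the diffusion coefficient normalized as in \cite{GXZ}, the equation on $\R^d$ is
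\begin{equation}\label{cgl}
 \partial_tu-A\Delta u+\mu Cf(u)+ru=0,\qquad u(0)=u_0\in\dot H^1(\R^d),
\end{equation}
where always $|A|=1$, $\re A\ge0$, $C\in\C$ and $r\ge0$. The sign $\mu=1$ is defocusing and $\mu=-1$ is focusing. For $(A,C,r)=(-i,-i,0)$ and $(1,1,0)$ we obtain, respectively,
\begin{align}
 i\partial_tv-\Delta v+\mu f(v)&=0,\qquad v(0)=v_0,\label{nls}\\
 \partial_th-\Delta h+\mu f(h)&=0,\qquad h(0)=h_0.\label{heat}
\end{align}

For subcritical powers the inviscid limit was studied by Wu \cite{Wu}, Wang \cite{Wang}, and Machihara and Nakamura \cite{MN}. For the defocusing critical power, Bechouche and J\"ungel \cite{BJ} proved weak convergence. Huang and Wang \cite{HW} proved convergence in $H^1$ for $H^3$ data when $d\le6$, and convergence in $L^2$ when $d>6$. Cheng, Guo and Zheng \cite{CGZ1} treated the aligned family $A=C$. In \cite{CGZ2,CGZ3} they proved global existence for the aligned focusing equation below the ground state and obtained weak solutions of \eqref{nls} in the limit; see \cite{CLSZ} for the defocusing problem on manifolds.

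The closest result is \cite[Theorem 1.1]{GXZ}. Besides strong convergence, it bounds the diffusion error by $|A+i|^{s/2}$ for data in $H^{1+s}$, $0<s\le2$. A linear example in \cite{GXZ} shows that no algebraic rate should be expected in $H^1$. Table~\ref{tab} summarizes the comparison.

\begin{table}[ht]
\centering\footnotesize
\caption{Strong energy-critical inviscid limits at the level of the energy.}\label{tab}
\begin{tabular}{@{}lcccc@{}}
\toprule
Reference & Dimension & Data & Time interval & Error bound\\
\midrule
Huang--Wang \cite{HW} & $3\le d\le6$ & $H^3$ & compact & upper\\
Gao--Xin--Zheng \cite{GXZ} & $3\le d\le6$ & $H^1$ & compact & upper, for $H^{1+s}$ data\\
This paper & $d\ge3$ & $\dot H^1$ & up to $[0,\infty)$ & upper and lower\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Main results}

Put $2^*=2d/(d-2)$, $p_c=2(d+2)/(d-2)$ and $\dot H^1=\{g\in L^{2^*}:\nabla g\in L^2\}$. For a time interval $I$, let
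\[
 \|u\|_{S(I)}=\|u\|_{L^{p_c}_{t,x}(I)},\qquad
 \|u\|_{X^1(I)}=\|\nabla u\|_{L^\infty_tL^2_x(I)}+\|\nabla u\|_{L^2_tL^{2^*}_x(I)}.
\]
A \emph{solution} on $I$ is a mild solution in $C(I;\dot H^1)$ whose $X^1$ norm is finite on compact subintervals. Such solutions are unique. Both signs of $\mu$ are allowed throughout.

\begin{theorem}[Inviscid limit]\label{thm:limit}
Let $d\ge3$, and let $I=[0,T]$ or $I=[0,\infty)$. Let $v$ solve \eqref{nls} on $I$ with $\|v\|_{S(I)}<\infty$. Suppose that $A_\eps\to-i$, $C_\eps\to-i$, $r_\eps\to0$ and $u_0^\eps\to v_0$ in $\dot H^1$, and put
\[
 \cD_\eps(t)=e^{-r_\eps t}e^{t(A_\eps+i)\Delta}.
\]
For small $\eps$ the corresponding solution $u^\eps$ of \eqref{cgl} exists on all of $I$, and
\begin{equation}\label{main}
 \|u^\eps-v\|_{S(I)}+\|\nabla(u^\eps-v)\|_{L^2_tL^{2^*}_x(I)}
 +\sup_{t\in I}\|u^\eps(t)-\cD_\eps(t)v(t)\|_{\dot H^1}\to0 .
\end{equation}
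If $I$ is compact, then $u^\eps\to v$ in $X^1(I)$. If $I=[0,\infty)$, $v_0\ne0$ and $0<T_\eps<\infty$, then
\begin{equation}\label{timescale}
 \|u^\eps-v\|_{X^1([0,T_\eps])}\to0
 \quad\Longleftrightarrow\quad
 T_\eps\bigl(|A_\eps+i|+r_\eps\bigr)\to0 .
\end{equation}
\end{theorem}

The size of the error is governed by the quantity
\[
 \omega_\alpha(g;\tau)=\bigl\|\min\{1,\sqrt\tau\,|\xi|\}^{\alpha}\,|\xi|\,\widehat g(\xi)\bigr\|_{L^2_\xi}.
\]
It tends to zero with $\tau$ for each $g\in\dot H^1$, and it is at most $\tau^{s/2}\|g\|_{\dot H^{1+s}}$ when $0\le s\le\alpha$. We write $P_{\le N}$ and $P_{>N}$ for the sharp Fourier cutoffs to $|\xi|\le N$ and $|\xi|>N$, and set
\[
 \gamma=1\quad(d\le6),\qquad \gamma=\frac{16}{d(d-2)}\quad(d\ge7).
\]

\begin{theorem}[Sharp rates]\label{thm:rate}
Let $v$ solve \eqref{nls} on $I=[0,T]$ with $\|v_0\|_{\dot H^1}+\|v\|_{S(I)}\le M$, and let $|A+i|,|C+i|\le1/2$. In \textup{(i)} and \textup{(ii)}, the solution $u$ of \eqref{cgl} exists on $I$ and obeys the stated bound whenever the right-hand side is sufficiently small. The threshold and the constant depend only on $d$, $M$ and $\alpha$, and not on $T$.
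\begin{enumerate}
\item[(i)] If $3\le d\le6$, then
\[
 \|u-v\|_{X^1(I)}\lesssim\omega_2\bigl(v_0;|A+i|T\bigr)+|C+i|+rT+\|u_0-v_0\|_{\dot H^1}.
\]
\item[(ii)] If $d\ge7$ and $1<\alpha<1+p$, then
\[
 \|u-v\|_{L^\infty_t\dot H^1_x(I)}\lesssim
 \omega_\alpha\bigl(v_0;(|A+i|+|C+i|)T\bigr)+\bigl(rT+\|u_0-v_0\|_{\dot H^1}\bigr)^\gamma .
\]
\item[(iii)] Let $C=-i$, $r=0$ and $u_0=v_0\neq0$. Write $\delta=|A+i|$ and $\Theta(\delta)=\|u-v\|_{L^\infty_t\dot H^1_x(I)}$. If $3\le d\le6$, then for all small $\delta$,
\[
 \omega_2(v_0;\delta)\lesssim_{v,T}\Theta(\delta)\lesssim_{v,T}\omega_2(v_0;\delta).
\]
For every $d\ge3$ and $0<s<\min\{2,1+p\}$, one has $\Theta(\delta)=O(\delta^{s/2})$ as $\delta\to0$ if and only if $\|P_{>N}v_0\|_{\dot H^1}=O(N^{-s})$ as $N\to\infty$.
\end{enumerate}
\end{theorem}

In these two theorems the required smallness of the viscosity depends on the profile of $v_0$. For global existence and spacetime bounds this dependence can be removed. Let
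\[
 E(g)=\frac12\|\nabla g\|_2^2+\frac{\mu}{2^*}\|g\|_{2^*}^{2^*},\qquad
 W(x)=\Bigl(1+\frac{|x|^2}{d(d-2)}\Bigr)^{-\frac{d-2}2}.
\]
Let $\cB(E_1)$ be the set of $g\in\dot H^1$ with $E(g)\le E_1$. When $\mu=-1$ we take $E_1<E(W)$ and also require $\|\nabla g\|_2<\|\nabla W\|_2$. Consider the property
\begin{equation}\label{H}
 \text{solutions of \eqref{nls} with $v_0\in\cB(E_1)$ are global, and }
 \sup_{v_0\in\cB(E_1)}\|v\|_{S(\R)}<\infty .
\end{equation}
For $\mu=1$ it holds for all $E_1$ and all $d\ge3$ \cite{CKSTT,RV,Visan}. For $\mu=-1$, scattering in $\cB(E_1)$ was proved in \cite{KV} for $d\ge5$, in \cite{Dodson} for $d=4$, and in the recent preprint \cite{SZ} for $d=3$. The uniformity in \eqref{H} comes with the concentration-compactness method of \cite{KM} used in those papers. These results also supply the hypothesis of Theorem~\ref{thm:limit} on $[0,\infty)$.

\begin{theorem}[Global bounds uniform in the viscosity]\label{thm:uniform}
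Let $d\ge3$ and $0<E_0<E_1$, and assume \eqref{H}. There are $\eps_0>0$ and $\Lambda<\infty$, depending only on $d,\mu,E_0,E_1$, with the following property. If
\[
 \re A>0,\qquad |A+i|+|C+i|\le\eps_0,\qquad r\ge0,\qquad u_0\in\cB(E_0),
\]
then the solution of \eqref{cgl} is global and $\|u\|_{X^1([0,\infty))}\le\Lambda$.
\end{theorem}

No alignment of $A$ and $C$, and no sign of $\re C$, is assumed. Our last result concerns the heat equation. Put $\|u\|_{\cP(I)}=\|\nabla u\|_{L^\infty_tL^2_x(I)}+\|\Delta u\|_{L^2_{t,x}(I)}$, which dominates the $X^1$ norm.

\begin{theorem}[Zero-dispersion limit]\label{thm:heat}
Let $d\ge3$, let $I=[0,T]$ or $[0,\infty)$, and let $h$ solve \eqref{heat} on $I$ with $\|h\|_{S(I)}<\infty$. Suppose that $A_\eps\to1$, $C_\eps\to1$, $r_\eps\to0$ and $u^\eps_0\to h_0$ in $\dot H^1$. Then $u^\eps$ exists on $I$ for small $\eps$, and $u^\eps\to h$ in $\cP(I)$. Moreover, with the convention $0\cdot\infty=0$,
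\[
 \|u^\eps-h\|_{\cP(I)}\lesssim_h\|u_0^\eps-h_0\|_{\dot H^1}+|A_\eps-1|+|C_\eps-1|+r_\eps|I| .
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:rate}(i) contains \cite[Theorem 1.1]{GXZ}, including its $L^2$ component; see Remark~\ref{rem:L2}. For $d\ge7$ we obtain the rate $\delta^{s/2}$ only for $s<1+p$, and only H\"older dependence on the data and the damping. We do not claim that this range of $s$ or the exponent $\gamma$ is optimal.
\end{remark}

\subsection{Main ideas and analytic difficulties}

\noindent\emph{High dimensions.}
As in \cite{GXZ}, the basic tool is a stability estimate that is uniform in the coefficients. For $d\ge7$ the derivative of $f$ is only H\"older continuous, and we follow the method of Tao and Visan \cite{TV} for NLS, including their exotic Strichartz space.

\smallskip
\noindent\emph{Infinite time.}
The residual of a frequency truncation of $v$ grows with the length of the interval. We use instead the solution of the \emph{linear} CGL equation forced by $i\mu f(v)$. Its residual contains no linear term and is controlled by norms with finite time exponents, in which the linear flows converge globally.

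\smallskip
\noindent\emph{Sharp rates.}
We compare solutions with truncated data, in the manner of Bona and Smith \cite{BS} and of \cite{GXZ}. The new point is a separate estimate for the nonlinear parts of the two solutions. For rough data and short times their difference is a small multiple of $\omega_\alpha$, so the explicit linear error gives a lower bound.

\smallskip
\noindent\emph{Uniform bounds.}
A CGL solution follows the NLS flow until $\omega_1(u_0;|A+i|t)$ reaches a fixed small value. Using the reversibility of NLS and Hardy's inequality, we show that by then it has dissipated a fixed amount of energy. The comparison therefore has to be restarted only a bounded number of times.

\section{Preliminaries and common stability estimates}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:uniform} we write $A=a-ib$ and assume $|A+i|,|C+i|\le1/2$. Since $|A+i|^2=2(1-b)=2a^2/(1+b)$, we have
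\begin{equation}\label{adelta}
 7/8\le b\le1,\qquad a\le|A+i|\le\sqrt2\,a .
\end{equation}
Implicit constants never depend on $A$, $C$, $r$ or, unless indicated, on the time interval. Put
\[
 \rho=\frac{2(d+2)}d,\qquad \frac1{r_c}=\frac1{p_c}+\frac1d,
 \qquad\text{so that}\qquad
 \frac1{\rho'}-\frac1\rho=\frac2{d+2}=\frac p{p_c}.
\]
Note also that $p_c=2(p+1)$. Let
\[
 X^0=L^\infty_tL^2_x\cap L^2_tL^{2^*}_x,\qquad \cN^0=L^1_tL^2_x+L^{\rho'}_{t,x}.
\]
The norms of $X^\sigma$ and $\cN^\sigma$ are obtained by applying these norms to $|\nabla|^\sigma u$, or equivalently to $\nabla u$ when $\sigma=1$. We use
\[
 \sigma\in\Sigma,\qquad \Sigma=\{0,1\}\quad(d\le6),\qquad \Sigma=[0,p)\quad(d\ge7).
\]
Set $\|u\|_Z=\|\nabla u\|_{L^{p_c}_tL^{r_c}_x}+\|\nabla u\|_{L^\rho_{t,x}}$. The pairs $(p_c,r_c)$ and $(\rho,\rho)$ are Schr\"odinger admissible. By the Sobolev and H\"older inequalities, $X^0\subset L^\rho_{t,x}$ and
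\begin{equation}\label{Z}
 \|u\|_S\lesssim\|u\|_Z\lesssim\|u\|_{X^1}^{\frac{d+1}{d+2}}
 \min\bigl\{\|\nabla u\|_{L^\infty_tL^2_x},\|\nabla u\|_{L^2_tL^{2^*}_x}\bigr\}^{\frac1{d+2}} .
\end{equation}

For $d\ge7$ we also use, with the exponents of \cite{TV},
\[
 \|u\|_Y=\bigl\||\nabla|^{\frac4{d+2}}u\bigr\|_{L^{d+2}_tL^\rho_x},\qquad
 \|F\|_{Y'}=\bigl\||\nabla|^{\frac4{d+2}}F\bigr\|_{L^{(d+2)/3}_tL^{\rho'}_x}.
\]
Sobolev embedding from the admissible pair with time exponent $d+2$ gives $X^1\subset Y\subset L^{d+2}_tL^m_x$, where $\frac dm=\frac d2-1-\frac2{d+2}$. Also $X^1\subset L^2_tL^{2d/(d-4)}_x$. H\"older's inequality between these two Lebesgue spaces yields
\begin{equation}\label{Y}
 \|u\|_Y\lesssim\|u\|_{X^1},\qquad \|u\|_S\lesssim\|u\|_Y^{4/d}\|u\|_{X^1}^{1-4/d}.
\end{equation}

Write $G(t)=e^{-rt}e^{tA\Delta}$ and $(G*F)(t)=\int_0^tG(t-s)F(s)\dd s$. Section~\ref{sec:linear} proves, independently of the present section, that
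\begin{align}
 \|G(\cdot)g+G*F\|_{X^\sigma}&\lesssim\|g\|_{\dot H^\sigma}+\|F\|_{\cN^\sigma},\label{str}\\
 \|G*F\|_Y&\lesssim\|F\|_{Y'}.\label{exotic}
\end{align}
By density the function in \eqref{str} is continuous in $\dot H^\sigma$. The Fourier transform shows that distributional solutions of the linear equation in $C(I;\dot H^1)$ are given by Duhamel's formula. We use the two formulations interchangeably.

\subsection{Nonlinear estimates}

\begin{lemma}\label{lem:nonlinear}
Let $u,v\in S(I)\cap Z(I)$, $w=u-v$, $L=\|u\|_Z+\|v\|_Z$ and $p_1=\min\{1,p\}$. Then
\begin{align}
 \|f(u)-f(v)\|_{L^2_{t,x}}&\lesssim(\|u\|_S+\|v\|_S)^p\|w\|_S,\label{n1}\\
 \|\nabla f(u)\|_{L^{\rho'}_{t,x}}&\lesssim\|u\|_S^p\|u\|_Z,\label{n2}\\
 \|\nabla(f(u)-f(v))\|_{L^{\rho'}_{t,x}}&\lesssim L^p\|w\|_Z+L^{p+1-p_1}\|w\|_S^{p_1},\label{n3}\\
 \|f(u)-f(v)\|_{\cN^\sigma}&\lesssim L^p\|w\|_{X^\sigma}\qquad(\sigma\in\Sigma),\label{n4}\\
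 \|f(u)-f(v)\|_{Y'}&\lesssim L^p\|w\|_Y\qquad(d\ge7).\label{n5}
\end{align}
For $\sigma=0$, the last factor in \eqref{n4} may be replaced by $\|w\|_{L^\rho_{t,x}}$.
\end{lemma}

\begin{proof}
The real derivative of $f$ satisfies $|Df(z)|\lesssim|z|^p$ and
\[
 |Df(z_1)-Df(z_2)|\lesssim(|z_1|+|z_2|)^{p-p_1}|z_1-z_2|^{p_1}.
\]
With H\"older's inequality this gives \eqref{n1}--\eqref{n3} and the case $\sigma=0$ of \eqref{n4}. For $d\le6$ we have $p_1=1$, so the case $\sigma=1$ follows from \eqref{n3}.

Let $d\ge7$ and $0<\sigma<p$, and fix a time. Write $f(u)-f(v)=Vw$, where $V=\int_0^1Df(v+\theta w)\dd\theta$. We use the pointwise inequality
\[
 |g(x)-g(y)|\lesssim|x-y|\bigl(\mathcal M\nabla g(x)+\mathcal M\nabla g(y)\bigr)\quad\text{for a.e. }x,y,
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator; see \cite{Haj}. It gives
\[
 |V(x)-V(y)|\lesssim|x-y|^p\bigl(\Gamma(x)+\Gamma(y)\bigr),\qquad
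 \Gamma=(\mathcal M\nabla u+\mathcal M\nabla v)^p .
\]
Moreover $\|V\|_{(d+2)/2}+\|\Gamma\|_{r_c/p}\lesssim\ell^p$, where $\ell=\|\nabla u\|_{r_c}+\|\nabla v\|_{r_c}$. For a Schwartz function $\phi$, the singular integral formula for $|\nabla|^\sigma$ gives
\[
 |\nabla|^\sigma(V\phi)(x)-V(x)|\nabla|^\sigma\phi(x)
 =c\int\frac{(V(x)-V(y))\phi(y)}{|x-y|^{d+\sigma}}\dd y .
\]
(Truncate the kernel near the diagonal and pass to the limit in distributions.) The right-hand side is dominated by
\[
 \Gamma\,|\nabla|^{\sigma-p}|\phi|+|\nabla|^{\sigma-p}(\Gamma|\phi|).
\]
Let $\frac1q=\frac1\rho-\frac\sigma d$. We have $\frac p{r_c}=\frac2{d+2}+\frac pd$, $\frac1\rho>\frac pd$ and $\frac1{\rho'}+\frac pd<1$. Hence the H\"older and Hardy--Littlewood--Sobolev inequalities bound both terms in $L^{\rho'}$ by a multiple of $\ell^p\|\phi\|_q$. By Sobolev embedding,
\[
 \||\nabla|^\sigma(V\phi)\|_{\rho'}\lesssim\ell^p\||\nabla|^\sigma\phi\|_\rho .
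\]
By density this holds for $\phi=w$. Since $\|\ell^p\|_{L_t^{(d+2)/2}}\le L^p$, H\"older's inequality in time proves \eqref{n4}. Taking $\sigma=4/(d+2)$ proves \eqref{n5}.
\end{proof}

\subsection{Local theory and stability}

The local theory is that of NLS \cite{Kato,CW}. We recall the argument to make the uniformity clear.

\begin{lemma}\label{lem:local}
For $u_0\in\dot H^1$ there is a unique maximal solution of \eqref{cgl}. On any interval $I$ starting at $0$ in its lifespan,
\begin{equation}\label{StoX}
 \|u\|_{S(I)}\le M\quad\Longrightarrow\quad\|u\|_{X^1(I)}\lesssim_M\|u_0\|_{\dot H^1}.
\end{equation}
If the lifespan is finite, the $S$ norm on it is infinite. There is $\eta_0=\eta_0(d)>0$ such that $\|u_0\|_{\dot H^1}\le\eta_0$ implies that $u$ is global and $\|u\|_{X^1([0,\infty))}\lesssim1$.
\end{lemma}

\begin{proof}
Let $\eta=\eta(d)$ be small, and let $J=[0,T]$ satisfy $\|G(\cdot)u_0\|_{Z(J)}\le\eta$. The set
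\[
 \{u:\ \|u\|_{Z(J)}\le2\eta,\ u-G(\cdot)u_0\in L^\rho_{t,x}(J)\}
\]
is complete for the $L^\rho_{t,x}$ distance. On it, $f(u)\in L^1_tL^2_x(J)$ by \eqref{n1}. By \eqref{str}, \eqref{n2} and \eqref{n4} with $\sigma=0$, the Duhamel map is a contraction of this set. This gives existence, for every $T$ when $u_0$ is small.

The difference of two solutions with the same datum lies locally in $X^0$ by \eqref{n1}. It vanishes by \eqref{n4}, applied on successive short intervals. To prove \eqref{StoX}, divide $I$ into $O_M(1)$ intervals with small $S$ norm and use \eqref{str} and \eqref{n2} on each. Finally, if the $S$ norm is finite on a bounded lifespan, then $f(u)\in\cN^1$ there. So $u$ has a limit in $\dot H^1$ at the endpoint and can be continued.
\end{proof}

\begin{proposition}\label{prop:stab}
Let $I=[0,T]$ or $[0,\infty)$. Let $U\in C(I;\dot H^1)$ satisfy $\|U\|_{X^1(I)}\le M$ and
\[
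 \partial_tU-A\Delta U+\mu Cf(U)+rU=e .
\]
Put $\eps_\sigma=\|u_0-U(0)\|_{\dot H^\sigma}+\|e\|_{\cN^\sigma(I)}$.
\begin{enumerate}
\item[(a)] If $u$ solves \eqref{cgl} on $I$, $\|u\|_{X^1(I)}\le M$ and $\sigma\in\Sigma$, then $\|u-U\|_{X^\sigma(I)}\lesssim_M\eps_\sigma$.
\item[(b)] If $\eps_1$ is small in terms of $d$ and $M$, then the solution $u$ of \eqref{cgl} exists on $I$, and $\|u-U\|_{X^1(I)}\lesssim_M\eps_1^\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may take $I$ compact, since the constants will not depend on it. The difference $w=u-U$ satisfies
\begin{equation}\label{diff}
 w=G(\cdot)w(0)-G*e-\mu C\,G*(f(u)-f(U)).
\end{equation}

(a) The last term lies in $X^0\cap X^1\subset X^\sigma$ by \eqref{n1} and \eqref{n2}. So $w\in X^\sigma$ if $\eps_\sigma<\infty$. Divide $I$ into $O_{M,\eta}(1)$ intervals $[t_k,t_{k+1}]$ on which $\|u\|_Z+\|U\|_Z\le\eta$. Put $y_0=0$ and $y_k=\|w\|_{X^\sigma([0,t_k])}$ for $k\ge1$. By \eqref{str} and \eqref{n4},
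\begin{equation}\label{subdiv}
 y_{k+1}\lesssim\eps_\sigma+M^py_k+\eta^py_{k+1}.
\end{equation}
For small $\eta$ we absorb the last term and iterate.

(b) Work on an interval $[0,t]$ on which $u$ exists and $\|w\|_S\le1$. There $\|u\|_{X^1}\lesssim_M1$ by \eqref{StoX}. If $d\le6$, part (a) gives $\|w\|_{X^1}\lesssim_M\eps_1$.

If $d\ge7$, the first two terms of \eqref{diff} are $O(\eps_1)$ in $X^1$, hence in $Y$. By \eqref{exotic} and \eqref{n5}, the recursion \eqref{subdiv} holds for the $Y$ norm with $\eps_1$ in place of $\eps_\sigma$. Thus $\|w\|_Y\lesssim_M\eps_1$, and $\|w\|_S\lesssim_M\eps_1^{4/d}$ by \eqref{Y}. Now run the recursion in $X^1$ using \eqref{n3}, whose last term is treated as a source. This gives $\|w\|_{X^1}\lesssim_M\eps_1+\eps_1^{4p/d}\lesssim\eps_1^\gamma$.

In either case $\|w\|_{S([0,t])}\le1/2$ for small $\eps_1$. Continuity in $t$ and Lemma~\ref{lem:local} complete the proof.
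\end{proof}

\section{Uniform linear estimates for the inviscid limit}\label{sec:linear}

\subsection{Strichartz estimates}

Uniform Strichartz estimates for $G$ are proved in \cite[Section 3]{GXZ} and, including nonadmissible pairs, in \cite[Section 2]{CGZ3}. We include a short proof. It uses random time-dependent translations to add a diffusion without changing constants, a device of Krylov and Priola \cite{KP}.

\begin{lemma}\label{lem:linear}
The estimates \eqref{str} and \eqref{exotic} hold, and
\begin{equation}\label{disp}
 \|G(t)g\|_q\lesssim t^{-d(\frac12-\frac1q)}\|g\|_{q'}\qquad(2\le q\le\infty).
\end{equation}
\end{lemma}

\begin{proof}
We have $G(t)=e^{-rt}e^{at\Delta}e^{-ibt\Delta}$, and the first two factors are contractions on $L^q$. This gives \eqref{disp}. For $q=\rho$ the decay is $t^{-d/(d+2)}$, and fractional integration in time gives \eqref{exotic}.

For \eqref{str} we may take $\sigma=0$ and $g,F$ smooth with compact support. Let $B_t$ be a standard Brownian motion in $\R^d$ and $\zeta$ an independent standard Cauchy variable. Put
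\[
 Q_tg(x)=e^{ir\zeta t}g(x+\sqrt{2a}\,B_t).
\]
For $t\ge s$, the operator $\mathbb E\,Q_tQ_s^{-1}$ has symbol $e^{-(t-s)(r+a|\xi|^2)}$. Hence
\[
 G(t)g+(G*F)(t)=\mathbb E\,Q_t\Bigl[e^{-ibt\Delta}g+\int_0^te^{-ib(t-s)\Delta}Q_s^{-1}F(s)\dd s\Bigr].
\]
Each $Q_t$ is an isometry of every $L^q_x$. Apply the Strichartz estimates for $e^{-ibt\Delta}$ \cite{KT} to each sample path, and then use Minkowski's inequality.
\end{proof}

\subsection{Global convergence of the linear flows}

Let $G_\eps$ be the semigroup with coefficients $A_\eps\to-i$, $r_\eps\to0$, and let $G_0(t)=e^{-it\Delta}$. Then $G_\eps(t)=\cD_\eps(t)G_0(t)$. With $a_\eps=\re A_\eps$, the symbol $m_\eps$ of $\cD_\eps(t)-1$ satisfies
\begin{equation}\label{symbol}
 1-e^{-t(a_\eps|\xi|^2+r_\eps)}\le|m_\eps(t,\xi)|\le\min\bigl\{2,\ t(|A_\eps+i||\xi|^2+r_\eps)\bigr\}.
\end{equation}

\begin{lemma}\label{lem:linconv}
Let $g\in L^2$ and $F\in L^{\rho'}_{t,x}([0,\infty))$. Put $z^\eps=G_\eps(\cdot)g+G_\eps*F$ and $z=G_0(\cdot)g+G_0*F$. Then, on $[0,\infty)$,
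\[
 \|z^\eps-z\|_{L^2_tL^{2^*}_x}+\|z^\eps-\cD_\eps z\|_{L^\infty_tL^2_x}\to0 .
\]
\end{lemma}

\begin{proof}
By \eqref{str} and density we may assume $g\in C_c^\infty$ and $F\in C_c^\infty((0,T_0)\times\R^d)$. By \eqref{symbol}, both $z^\eps$ and $\cD_\eps z$ tend to $z$ in $H^1$, uniformly on bounded time intervals. For $t>T_0$, \eqref{disp} gives
\[
 \|z^\eps(t)\|_{2^*}+\|z(t)\|_{2^*}\lesssim_{g,F}(t-T_0)^{-1}.
\]
This is square integrable at infinity, so the first norm tends to zero. For the second, observe that for $t\ge T_0$,
\[
 z^\eps(t)-\cD_\eps(t)z(t)=G_\eps(t-T_0)\bigl[z^\eps(T_0)-\cD_\eps(T_0)z(T_0)\bigr].\qedhere
\]
\end{proof}

\section{The inviscid limit}\label{sec:inviscid}

\subsection{Qualitative inviscid limit}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By \eqref{StoX} and \eqref{n2}, $v\in X^1(I)$ and $\nabla f(v)\in L^{\rho'}_{t,x}(I)$. Define
\[
 U^\eps=G_\eps(\cdot)v_0+i\mu\,G_\eps*f(v).
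\]
These functions are bounded in $X^1(I)$. Lemma~\ref{lem:linconv}, applied to their gradients, gives
\[
 \|\nabla(U^\eps-v)\|_{L^2_tL^{2^*}_x(I)}+\|U^\eps-\cD_\eps v\|_{L^\infty_t\dot H^1_x(I)}\to0 .
\]
By \eqref{Z}, $U^\eps\to v$ in $Z(I)$ and $S(I)$. The residual of $U^\eps$ in \eqref{cgl} is
\[
 \mu(C_\eps+i)f(v)+\mu C_\eps\bigl(f(U^\eps)-f(v)\bigr),
\]
which tends to zero in $\cN^1(I)$ by \eqref{n3}. Proposition~\ref{prop:stab}(b) shows that $u^\eps$ exists on $I$ and $\|u^\eps-U^\eps\|_{X^1(I)}\to0$. This proves \eqref{main}.

Consequently, for $[0,T_\eps]\subset I$, convergence in $X^1([0,T_\eps])$ is equivalent to
\begin{equation}\label{equiv}
 \sup_{0\le t\le T_\eps}\|(\cD_\eps(t)-1)e^{it\Delta}v(t)\|_{\dot H^1}\to0 .
\end{equation}
The closure $\mathcal K$ of $\{e^{it\Delta}v(t):t\in I\}$ is compact in $\dot H^1$. Indeed, if $I=[0,\infty)$, this curve has a limit at infinity because $f(v)\in\cN^1(I)$. If $T_\eps(|A_\eps+i|+r_\eps)\to0$, then \eqref{equiv} follows from the upper bound in \eqref{symbol} and this compactness. This includes the case of a fixed compact interval.

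Conversely, let $v_0\ne0$, and suppose that $T_\eps(|A_\eps+i|+r_\eps)\ge2c>0$ along a sequence. By \eqref{adelta} and \eqref{symbol},
\[
 |m_\eps(T_\eps,\xi)|\ge m(\xi):=1-e^{-c\min\{1,|\xi|^2\}}.
\]
Equation \eqref{nls} is invariant under $v\mapsto\overline{v(t_0-\cdot)}$, so \eqref{StoX} gives $\|v_0\|_{\dot H^1}\lesssim_v\|v(t_0)\|_{\dot H^1}$ for all $t_0$. Thus $0\notin\mathcal K$, and $\|m(\xi)|\xi|\widehat g\|_2$ has a positive minimum over $g\in\mathcal K$. Hence \eqref{equiv} fails.
\end{proof}

\subsection{Higher regularity}

For $\sigma\in\Sigma$ and $g\in\dot H^1\cap\dot H^{2+\sigma}$ we have
\begin{equation}\label{static}
 \|f(g)\|_{\dot H^\sigma}\lesssim\|g\|_{\dot H^1}^{p-\sigma}\|g\|_{\dot H^2}^{1+\sigma},\qquad
 \|g\|_{\dot H^2}^{1+\sigma}\le\|g\|_{\dot H^1}^\sigma\|g\|_{\dot H^{2+\sigma}} .
\end{equation}
The second inequality is interpolation. For $\sigma=0$ the first follows from $\dot H^{1+1/(p+1)}\subset L^{p_c}$. For $\sigma>0$ the chain rule, in the fractional form of \cite{CWe} if $\sigma<1$, gives
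\[
 \|f(g)\|_{\dot H^\sigma}\lesssim\|g\|_q^p\,\||\nabla|^\sigma g\|_m,\qquad
 \frac pq=\frac12-\frac1m=\frac{2-\sigma}d .
\]
By Sobolev embedding this is $\lesssim\|g\|_{\dot H^{1+\sigma/p}}^p\|g\|_{\dot H^2}$, and we interpolate, using $\sigma\le p$.

For a solution $u$ with $r=0$, write $n[u](t)=u(t)-e^{tA\Delta}u(0)$ for its nonlinear part, where $A$ is the coefficient of the equation that $u$ solves. Following Kato \cite{Kato} and Pecher \cite{Pecher}, we obtain regularity in space from regularity in time.

\begin{lemma}\label{lem:reg}
Let $\sigma\in\Sigma$ and $r=0$. Let $u$ solve \eqref{cgl} on $I=[0,T]$, with $\|u\|_{X^1(I)}\le M$ and $u_0\in\dot H^1\cap\dot H^{2+\sigma}$. Then
\begin{align}
 \|u\|_{L^\infty_t\dot H^{2+\sigma}_x}&\lesssim_M\|u_0\|_{\dot H^{2+\sigma}},\qquad
 \|f(u)\|_{L^\infty_t\dot H^\sigma_x}\lesssim_M\|u_0\|_{\dot H^2}^{1+\sigma},\label{reg1}\\
 \|n[u]\|_{L^\infty_t\dot H^{2+\sigma}_x}&\lesssim_M\|u\|_{Z(I)}^p\|u_0\|_{\dot H^{2+\sigma}}+\|u_0\|_{\dot H^2}^{1+\sigma}.\label{reg2}
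\end{align}
These bounds hold at every time in $I$.
\end{lemma}

\begin{proof}
Put $\lambda_\sigma=\|u_0\|_{\dot H^{2+\sigma}}$ and assume $u_0\ne0$. Constants may depend on $M$.

\smallskip
\noindent\emph{Step 1: time increments.}
For small $\tau$, the constant function $u_0$ has $X^1([0,\tau])$ norm at most $M+1$. By \eqref{static}, its residual $-A\Delta u_0+\mu Cf(u_0)$ is $O(\lambda_\sigma)$ in $\dot H^\sigma$. Proposition~\ref{prop:stab}(a) gives $\|u(\tau)-u_0\|_{\dot H^\sigma}\lesssim\tau\lambda_\sigma$. A second application gives
\begin{equation}\label{increment}
 \|u(\cdot+\tau)-u\|_{X^\sigma([0,T-\tau])}\lesssim\tau\lambda_\sigma .
\end{equation}
The same holds with $0$ in place of $\sigma$. Since $A\Delta u-\mu Cf(u)$ is continuous in $\dot H^{-1}$, we obtain, for all $t,t'\in I$,
\begin{equation}\label{elliptic}
 \|u(t)-u(t')\|_2\lesssim\lambda_0|t-t'|,\qquad
 \|A\Delta u(t)-\mu Cf(u(t))\|_2\lesssim\lambda_0 .
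\end{equation}

\smallskip
\noindent\emph{Step 2: finiteness of $H=\sup_{t\in I}\|\Delta u(t)\|_2$.}
Fix $t$ and let $u^y=u(\cdot+y)-u\in H^1$. Take the same difference of $A\Delta u-\mu Cf(u)$ and pair it with $u^y$. By \eqref{elliptic},
\[
 \|\nabla u^y\|_2^2\lesssim\lambda_0|y|\,\|\nabla u^y\|_2+\int\bigl(|u|^p+|u(\cdot+y)|^p\bigr)|u^y|^2\dd x .
\]
For $R>0$ the integral is at most a constant times
\[
 \|u\mathbf 1_{\{|u|>R\}}\|_{2^*}^p\|\nabla u^y\|_2^2+R^p|y|^2\|\nabla u\|_2^2 .
\]
Since $u(I)$ is compact in $L^{2^*}$, one value of $R$ allows us to absorb the first term for all $t$. Dividing by $|y|^2$ and letting $y\to0$ shows that $H<\infty$.

\smallskip
\noindent\emph{Step 3: the bound $H\lesssim\lambda_0$.}
By \eqref{elliptic}, $H\lesssim\lambda_0+\sup_t\|u(t)\|_{p_c}^{p+1}$. Given $t\in I$ and $\tau>0$, there is $t'\in I$ with
\[
 |t-t'|\le\tau,\qquad \|u(t')\|_{p_c}^{p+1}\lesssim\lambda_0+\tau^{-1/2}.
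\]
Indeed, if $t\le\tau$ we take $t'=0$ and use \eqref{static}. Otherwise we average $\|u\|_{p_c}^{p_c}$ over $[t-\tau,t]$. The inequality $\|g\|_{p_c}\lesssim\|g\|_2^{2/(d+2)}\|\Delta g\|_2^{d/(d+2)}$ and \eqref{elliptic} give $\|u(t)-u(t')\|_{p_c}^{p+1}\lesssim(\lambda_0\tau H)^{p/2}H$. Therefore
\[
 H\lesssim\lambda_0+\tau^{-1/2}+(\lambda_0\tau H)^{p/2}H .
\]
Choose $\tau=c/(\lambda_0H)$ with $c$ small. Then $H\lesssim\lambda_0+(\lambda_0H)^{1/2}$, so $H\lesssim\lambda_0$. With \eqref{static} this proves the second bound in \eqref{reg1}.

\smallskip
\noindent\emph{Step 4: the nonlinear part.}
Put $F=-\mu Cf(u)$ and $n=n[u]=G*F$. Then
\[
 n(\cdot+\tau)-n=G(\cdot)n(\tau)+G*\bigl(F(\cdot+\tau)-F\bigr).
\]
By Step 3, $\|n(\tau)\|_{\dot H^\sigma}\lesssim\tau\lambda_0^{1+\sigma}$. By \eqref{str}, \eqref{n4} and \eqref{increment}, the function $n$ is Lipschitz in $\dot H^\sigma$ with constant $O(\lambda_0^{1+\sigma}+\|u\|_Z^p\lambda_\sigma)$. Since $A\Delta n=\partial_tn-F$, this proves \eqref{reg2}. The first bound in \eqref{reg1} follows from \eqref{reg2} and \eqref{static}.
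\end{proof}

\subsection{Frequency truncation and upper bounds}

Fix $\sigma\in\Sigma\setminus\{0\}$ and put $\alpha=1+\sigma$. For $R>0$ let
\[
 g_R=P_{\le R}v_0,\qquad \beta(R)=\|g_R\|_{\dot H^2}^\alpha\big/\|g_R\|_{\dot H^{2+\sigma}},
\]
with $\beta(R)=0$ if $g_R=0$. By \eqref{static}, $\beta(R)\le\|v_0\|_{\dot H^1}^\sigma$.

\begin{proposition}\label{prop:rate}
Let $v$ solve \eqref{nls} on $I=[0,T]$ with $\|v\|_{X^1(I)}\le M$. Suppose that $\delta=|A+i|+|C+i|>0$, and put
\[
 N=(\delta T)^{-1/2},\qquad \omega=\omega_\alpha(v_0;\delta T),\qquad
 \kappa=\bigl(\|v\|_{Z(I)}+\omega^{\gamma_1}\bigr)^p+\sup_{R\ge N}\beta(R),
\]
where $\gamma_1=\min\{\gamma,1/(d+2)\}$. If $\omega$ is small in terms of $d,\sigma,M$, then the solution $U$ of \eqref{cgl} with $r=0$ and $U(0)=v_0$ exists on $I$, and
\begin{gather}
 \|U\|_{X^1(I)}\lesssim_M1,\qquad \|U-v\|_{L^\infty_t\dot H^1_x(I)}\lesssim_M\omega,\label{rate1}\\
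 \|n[U]-n[v]\|_{L^\infty_t\dot H^1_x(I)}\lesssim_M\kappa\,\omega .\label{rate2}
\end{gather}
If $d\le6$, then also $\|U-v\|_{X^1(I)}\lesssim_M\omega$.
\end{proposition}

\begin{proof}
Constants may depend on $M$. By definition,
\begin{equation}\label{omega}
 \omega^2=\|v_0-g_N\|_{\dot H^1}^2+N^{-2\alpha}\|g_N\|_{\dot H^{2+\sigma}}^2 .
\end{equation}
For $R\ge N$, let $v_R$ and $U_R$ solve \eqref{nls} and \eqref{cgl} (with $r=0$) with datum $g_R$.

\smallskip
\noindent\emph{Step 1: existence.}
By Proposition~\ref{prop:stab}(b), $v_R$ exists on $I$ and $\|v_R-v\|_{X^1}\lesssim\omega^\gamma$. The residual of $v_N$ in \eqref{cgl} is
\[
 -(A+i)\Delta v_N+\mu(C+i)f(v_N).
\]
By \eqref{static}, \eqref{reg1} and \eqref{omega}, its $L^1_t\dot H^\sigma_x$ norm is $O(\delta TN^\alpha\omega)=O(N^{\sigma-1}\omega)$. Consider an interval $[0,t]$ on which $U_N$ exists and $\|U_N-v_N\|_S\le1$. There $\|U_N\|_{X^1}\lesssim1$, so Proposition~\ref{prop:stab}(a) and \eqref{reg1} give
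\begin{equation}\label{UNvN}
 \|U_N-v_N\|_{X^\sigma}\lesssim N^{\sigma-1}\omega,\qquad
 \|U_N-v_N\|_{L^\infty_t\dot H^{2+\sigma}_x}\lesssim N^{1+\sigma}\omega .
\end{equation}
Splitting at frequency $N$, we get $\|U_N-v_N\|_{L^\infty_t\dot H^1_x}\lesssim\omega$. By \eqref{Z}, $\|U_N-v_N\|_Z\lesssim\omega^{1/(d+2)}$. A continuity argument now shows that $U_N$ exists on $I$ and that these bounds hold there.

By Proposition~\ref{prop:stab}(b), $U$ and all the $U_R$ exist on $I$ and lie within $O(\omega^\gamma)$ of $U_N$ in $X^1$. Thus each of $v,v_R,U,U_R$ has $X^1$ norm $O(1)$ and $Z$ norm $O(\kappa^{1/p})$. If $d\le6$, then $\sigma=\gamma=1$, and the triangle inequality gives $\|U-v\|_{X^1}\lesssim\omega$.

\smallskip
\noindent\emph{Step 2: low frequencies.}
Let $(z,z_R)$ be either $(v,v_R)$ or $(U,U_R)$. By \eqref{n4}, Proposition~\ref{prop:stab}(a) and \eqref{reg2},
\begin{equation}\label{twolevels}
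\begin{aligned}
 \|n[z]-n[z_R]\|_{L^\infty_t\dot H^\sigma_x}&\lesssim\kappa\|v_0-g_R\|_{\dot H^\sigma},\\
 \|n[z_R]\|_{L^\infty_t\dot H^{2+\sigma}_x}&\lesssim\kappa\|g_R\|_{\dot H^{2+\sigma}} .
\end{aligned}
\end{equation}
The function $q=n[U_N]-n[v_N]$ vanishes at $t=0$ and satisfies
\[
 \partial_tq-A\Delta q=-\mu C\bigl(f(U_N)-f(v_N)\bigr)-\mu(C+i)f(v_N)+(A+i)\Delta n[v_N].
\]
The three terms on the right are $O(\kappa N^{\sigma-1}\omega)$ in $\cN^\sigma$. For the first use \eqref{n4} and \eqref{UNvN}, for the second \eqref{reg1} and $\beta(N)\le\kappa$, and for the third \eqref{twolevels}. Together with \eqref{twolevels} for $R=N$, this gives
\[
 \|n[U]-n[v]\|_{L^\infty_t\dot H^\sigma_x}\lesssim\kappa N^{\sigma-1}\omega .
\]
If $\sigma=1$ this is \eqref{rate2}. If $\sigma<1$ it gives \eqref{rate2} for the frequencies $|\xi|\le N$.

\smallskip
\noindent\emph{Step 3: high frequencies for $\sigma<1$.}
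For $R=2^jN$, $j\ge0$, \eqref{twolevels} gives
\[
 \|P_{\le2R}P_{>R}\,n[z](t)\|_{\dot H^1}\lesssim
 \kappa\bigl(R^{1-\sigma}\|v_0-g_R\|_{\dot H^\sigma}+R^{-1-\sigma}\|g_R\|_{\dot H^{2+\sigma}}\bigr).
\]
Square and sum over these $R$. Since
\[
 \sum_{N\le R<|\xi|}\Bigl(\frac R{|\xi|}\Bigr)^{2-2\sigma}
 +\sum_{R\ge\max\{N,|\xi|\}}\Bigl(\frac{|\xi|}R\Bigr)^{2\alpha}
 \lesssim\min\Bigl\{1,\frac{|\xi|}N\Bigr\}^{2\alpha},
\]
we obtain $\|P_{>N}n[z](t)\|_{\dot H^1}\lesssim\kappa\omega$. This proves \eqref{rate2}.

Finally, $\kappa\lesssim1$, and $\|(e^{tA\Delta}-e^{-it\Delta})v_0\|_{\dot H^1}\le2\omega_2(v_0;\delta T)\le2\omega$ by \eqref{symbol}. This proves \eqref{rate1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}: upper bounds]
By \eqref{StoX}, $\|v\|_{X^1(I)}\lesssim_M1$. Let $U$ be given by Proposition~\ref{prop:rate} with coefficients $(A,-i,0)$, or $U=v$ if $A=-i$. Its residual for the coefficients $(A,C,r)$ is $\mu(C+i)f(U)+rU$. In every dimension, Proposition~\ref{prop:stab}(b) gives
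\begin{equation}\label{uU}
 \|u-U\|_{X^1(I)}\lesssim_M\bigl(|C+i|+rT+\|u_0-v_0\|_{\dot H^1}\bigr)^\gamma
\end{equation}
when the right-hand side is small. This proves (i). For (ii), take $U$ with coefficients $(A,C,0)$ instead. Its residual is $rU$, and we conclude by \eqref{rate1} and Proposition~\ref{prop:stab}(b).
\end{proof}

\begin{remark}\label{rem:L2}
Suppose that $u_0,v_0\in H^1$, and that $w=u-v$ satisfies $\|w\|_{X^1([0,T])}\le1$. We have
\[
 \partial_tw-A\Delta w+rw=(A+i)\Delta v-rv-\mu(C+i)f(v)-\mu C\bigl(f(u)-f(v)\bigr).
\]
Apply $P_{\le1}$ and estimate the right-hand side in $L^1_tL^2_x$ using \eqref{n1}. Since $\|P_{>1}w\|_2\le\|\nabla w\|_2$, we get
\[
 \|w\|_{L^\infty_tL^2_x}\lesssim_{v,T}\|w(0)\|_2+|A+i|+|C+i|+r+\|w\|_{X^1}.
\]
On $[0,T]$, the norm used in \cite{GXZ} is controlled by those of $L^\infty_tL^2_x$ and $X^1$.
\end{remark}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:rate}\textup{(iii)}]
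Take $\sigma=1$ if $d\le6$. If $d\ge7$, choose $\sigma\in(0,p)$ with $\alpha=1+\sigma>s$.

Suppose first that $v_0\notin\dot H^{2+\sigma}$. For any $R_0>0$, \eqref{static} gives
\[
 \|g_R\|_{\dot H^2}\le R_0\|v_0\|_{\dot H^1}+\|P_{>R_0}v_0\|_{\dot H^1}^{\sigma/\alpha}\|g_R\|_{\dot H^{2+\sigma}}^{1/\alpha}.
\]
Since $\|g_R\|_{\dot H^{2+\sigma}}\to\infty$ and $R_0$ is arbitrary, $\beta(R)\to0$ as $R\to\infty$. Apply Proposition~\ref{prop:rate} on $[0,T_1]\subset I$. Its constants do not depend on $T_1$, and $\kappa$ is as small as we wish if first $T_1$ and then $\delta$ is small. By \eqref{adelta} and \eqref{symbol},
\[
 \|(e^{T_1A\Delta}-e^{-iT_1\Delta})v_0\|_{\dot H^1}\ge\tfrac13\,\omega_2(v_0;\delta T_1).
\]
So for each $\eta>0$ there is $T_1>0$ such that, for all small $\delta$,
\begin{equation}\label{lower}
 \Theta(\delta)\ge\tfrac13\,\omega_2(v_0;\delta T_1)-\eta\,\omega_\alpha(v_0;\delta T_1).
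\end{equation}

\smallskip
\noindent\emph{The two-sided bound.}
Let $d\le6$. For fixed $\tau>0$, $\omega_2(v_0;\delta\tau)$ is comparable to $\omega_2(v_0;\delta)$. Thus the upper bound follows from (i). If $v_0\notin\dot H^3$, the lower bound is \eqref{lower} with $\alpha=2$ and $\eta=1/6$.

If $v_0\in\dot H^3$, then $\omega_2(v_0;\delta)\le\delta\|v_0\|_{\dot H^3}$, and it suffices to show $\Theta(\delta)\gtrsim\delta$. As $v\ne0$, there is $\phi\in C_c^\infty((0,T)\times\R^d)$ with $\iint v\Delta\phi\ne0$. Test the identity
\[
 (A+i)\Delta v=(\partial_t-A\Delta)(u-v)-i\mu\bigl(f(u)-f(v)\bigr)
\]
against $\phi$. The map $f:L^{2^*}\to L^{(2^*)'}$ is Lipschitz on bounded sets, so we get $\delta\lesssim_{v,T}\Theta(\delta)$.

\smallskip
\noindent\emph{Algebraic rates.}
Put $\varphi(R)=\|P_{>R}v_0\|_{\dot H^1}$ and $\Phi(N)=\sup_{0<R\le N}R^s\varphi(R)<\infty$. By Fubini's theorem,
\begin{equation}\label{layer}
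 \omega_\alpha(v_0;N^{-2})^2=\frac{2\alpha}{N^{2\alpha}}\int_0^NR^{2\alpha-1}\varphi(R)^2\dd R
 \le\frac\alpha{\alpha-s}N^{-2s}\Phi(N)^2 .
\end{equation}
If $\Phi$ is bounded, \eqref{rate1} therefore gives $\Theta(\delta)=O(\delta^{s/2})$.

Conversely, assume this rate. If $v_0\in\dot H^{2+\sigma}$, then $\Phi$ is bounded because $s<\alpha$. Otherwise use \eqref{lower} with $\delta T_1=N^{-2}$, together with $\varphi(N)\le\omega_2(v_0;N^{-2})$ and \eqref{layer}. For a suitably small $\eta$ there are $K,N_0$ such that
\[
 N^s\varphi(N)\le K+\tfrac12\Phi(N)\qquad(N\ge N_0).
\]
Since $\Phi$ is nondecreasing, $\Phi(N)\le\Phi(N_0)+K+\frac12\Phi(N)$. Hence $\Phi$ is bounded.
\end{proof}

\section{Global bounds uniform in the viscosity}\label{sec:uniform}

In this section we assume \eqref{H} and $a=\re A>0$, and write $\delta=|A+i|$. Constants may depend on $d,\mu,E_0,E_1$. On $\cB(E_1)$ one has
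\begin{equation}\label{trap}
 E(g)\sim\|\nabla g\|_2^2\sim\|\nabla g\|_2^2+\mu\|g\|_{2^*}^{2^*}.
\end{equation}
For $\mu=1$ this follows from the Sobolev inequality. For $\mu=-1$ it is the usual consequence of the sharp Sobolev inequality, which also gives $\|\nabla g\|_2\le(1-c)\|\nabla W\|_2$ with $c>0$; see \cite[Section 3]{KM}. Since $E$ is Lipschitz on bounded sets, $\cB(E_1)$ contains all points within a fixed positive $\dot H^1$ distance of $\cB(E_0)$. By conservation of energy, the NLS flow preserves both sets.

\subsection{Energy dissipation}

\begin{lemma}\label{lem:energy}
If $u$ solves \eqref{cgl} on $[0,T]$ and $\|u\|_{X^1}\le M$, then
\begin{multline*}
 E(u(T))+a\int_0^T\|\Delta u\|_2^2\dd t+r\int_0^T\bigl(\|\nabla u\|_2^2+\mu\|u\|_{2^*}^{2^*}\bigr)\dd t\\
 =E(u_0)+O_M\bigl(|A+i|+|C+i|\bigr).
\end{multline*}
\end{lemma}

\begin{proof}
By \eqref{n1}, $f(u)\in L^2_{t,x}$. Since $a>0$, Duhamel's formula and Plancherel's identity give $\Delta u\in L^2_{t,x}$, and then $\partial_tu+ru\in L^2_{t,x}$. This justifies, by mollification in $x$, the identity
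\begin{align*}
 \frac{\mathrm d}{\mathrm dt}E(u)={}&-a\|\Delta u\|_2^2-r\bigl(\|\nabla u\|_2^2+\mu\|u\|_{2^*}^{2^*}\bigr)\\
 &-(\re C)\|f(u)\|_2^2+\mu\re\Bigl[(A+\overline C)\int\Delta u\,\overline{f(u)}\dd x\Bigr].
\end{align*}
Both $|\re C|$ and $|A+\overline C|$ are at most $|A+i|+|C+i|$. The time integral of $\|f(u)\|_2^2$ is $\|u\|_S^{p_c}$. After integration by parts, the last spatial integral is bounded in $L^1_t$ by $\|\nabla u\|_{L^\rho_{t,x}}\|\nabla f(u)\|_{L^{\rho'}_{t,x}}\lesssim_M1$.
\end{proof}

The next estimate is the key step. It bounds the dissipation from below by the quantity that limits the time of validity of the NLS approximation.

\begin{proposition}\label{prop:dissip}
Let $U$ solve \eqref{cgl} on $[0,T]$ with $C=-i$, $r=0$ and $U(0)=g$. Suppose that $\|U\|_{X^1}\le M$ and $U(t)\in\cB(E_1)$ for all $t$. Then
\[
 \omega_1(g;\delta T)^2\lesssim_Ma\int_0^T\|\Delta U(t)\|_2^2\dd t .
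\]
\end{proposition}

\begin{proof}
For $0<t\le T$ put $k(t)=\frac1t\int_0^t\|\Delta U(s)\|_2\dd s$. Choose $t_0\in(0,t]$ with $\|\Delta U(t_0)\|_2\le k(t)$. Let $\widetilde v$ be the NLS solution with $\widetilde v(t_0)=U(t_0)$. By \eqref{H} and \eqref{StoX}, it is global and has bounded $X^1(\R)$ norm.

The function $U$ solves NLS with residual $(A+i)\Delta U$, whose $L^1_tL^2_x([0,t_0])$ norm is at most $\delta tk(t)$. Reverse time at $t_0$ and take complex conjugates. Then Proposition~\ref{prop:stab}(a) and Lemma~\ref{lem:reg}, both for NLS and with $\sigma=0$, give
\[
 \|g-\widetilde v(0)\|_2\lesssim_M\delta tk(t),\qquad \|\Delta\widetilde v(0)\|_2\lesssim k(t).
\]
Consequently,
\[
 \bigl\|\min\{1,\delta t|\xi|^2\}\,\widehat g\bigr\|_2\lesssim_M\delta tk(t).
\]
Square this inequality, divide by $\delta t^2$ and integrate over $(0,T)$. On the left we use
\[
 \int_0^T\min\{1,\delta t|\xi|^2\}^2\frac{\mathrm dt}{\delta t^2}
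 =|\xi|^2\int_0^{\delta T|\xi|^2}\frac{\min\{1,\tau\}^2}{\tau^2}\dd\tau
 \ge|\xi|^2\min\{1,\delta T|\xi|^2\}.
\]
By Hardy's inequality we obtain
\[
 \omega_1(g;\delta T)^2\lesssim_M\delta\int_0^Tk(t)^2\dd t\le4\delta\int_0^T\|\Delta U\|_2^2\dd t .
\]
Since $\delta\le\sqrt2\,a$, the proof is complete.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We choose small constants $\eta$, $\eta'$ and $\eps_0$, in this order. Implicit constants do not depend on them. We claim that there is $c_0>0$ such that, for each $u_0\in\cB(E_0)$, one of the following holds:
\begin{enumerate}
\item[(1)] $u$ is global and $\|u\|_{X^1([0,\infty))}\lesssim1$;
\item[(2)] for some finite $T$, $\|u\|_{X^1([0,T])}\lesssim1$, $u(T)\in\cB(E_0)$ and $E(u(T))\le E(u_0)-c_0$.
\end{enumerate}
The energy is nonnegative on $\cB(E_0)$. If we restart at time $T$ whenever (2) occurs, then (1) must occur after at most $E_0/c_0$ steps. The claim therefore implies the theorem.

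By Lemma~\ref{lem:local} we may assume $\|u_0\|_{\dot H^1}>\eta_0$. Let $v$ be the NLS solution with datum $u_0$. Then $\|v\|_{X^1([0,\infty))}\lesssim1$, $v(t)\in\cB(E_0)$, and $\|\nabla v(t)\|_2\gtrsim1$ by \eqref{trap}. Define
\[
 T=\sup\{t>0:\ \omega_1(u_0;\delta t)\le\eta,\ rt\le\eta'\}\in(0,\infty].
\]
Let $U$ be the solution with coefficients $(A,-i,0)$ and datum $u_0$. Fix any $\sigma\in\Sigma\setminus\{0\}$ and note that $\omega_{1+\sigma}\le\omega_1$. By \eqref{rate1} and \eqref{uU}, $U$ and $u$ exist on $[0,T']$ for every finite $T'\le T$, and there
\[
 \|U\|_{X^1}\lesssim1,\qquad \|U-v\|_{L^\infty_t\dot H^1_x}\lesssim\eta,\qquad
 \|u-U\|_{X^1}\lesssim(\eta'+\eps_0)^\gamma .
\]
In particular $U(t),u(t)\in\cB(E_1)$ and $\|\nabla u(t)\|_2\gtrsim1$. If $T=\infty$, then (1) holds.

If $T<\infty$, then by continuity $\omega_1(u_0;\delta T)=\eta$ or $rT=\eta'$. In the first case, Proposition~\ref{prop:dissip} and Lemma~\ref{lem:energy}, applied to $U$, give
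\[
 E(u(T))\le E(U(T))+O\bigl((\eta'+\eps_0)^\gamma\bigr)\le E(u_0)-c\eta^2+O\bigl((\eta'+\eps_0)^\gamma\bigr).
\]
In the second case, Lemma~\ref{lem:energy} for $u$ and \eqref{trap} give
\[
 E(u(T))\le E(u_0)-c\eta'+O(\eps_0).
\]
Taking $(\eta')^\gamma\ll\eta^2$ and $\eps_0\ll\eta'$, we obtain $E(u(T))\le E(u_0)-c_0$ in both cases. Since $u(T)\in\cB(E_1)$, it follows that $u(T)\in\cB(E_0)$. This is (2).
\end{proof}

\section{The zero-dispersion limit}

For $\re A\ge1/2$ and $r\ge0$, pairing the linear equation with $-\Delta z$, where $z$ is its solution, gives
\begin{equation}\label{parabolic}
 \|G(\cdot)g+G*(F_1+F_2)\|_{\cP}\lesssim\|g\|_{\dot H^1}+\|F_1\|_{L^2_{t,x}}+\|F_2\|_{L^1_t\dot H^1_x}.
\end{equation}
We have $\cP\subset X^1\subset S$, and \eqref{n1} is a Lipschitz estimate in every dimension. A contraction in $S$ therefore gives local existence and uniqueness, and a solution continues as long as its $S$ norm is finite.

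\begin{proof}[Proof of Theorem~\ref{thm:heat}]
We omit the index $\eps$. By \eqref{n1} and \eqref{parabolic}, $f(h)$ and $\Delta h$ belong to $L^2_{t,x}(I)$. The difference $w=u-h$ satisfies
\[
 w=q_1+q_2-\mu C\,G*\bigl(f(u)-f(h)\bigr),
\]
where
\[
 q_1=G(\cdot)(u_0-h_0)+G*\bigl((A-1)\Delta h-\mu(C-1)f(h)\bigr),\qquad q_2=-r\,G*h .
\]
By \eqref{parabolic},
\[
 \|q_1\|_{\cP}\lesssim_h\|u_0-h_0\|_{\dot H^1}+|A-1|+|C-1|,\qquad \|q_2\|_{\cP}\lesssim_hr|I| .
\]
We claim that $q_2\to0$ in $\cP(I)$ even if $I$ is unbounded. Duhamel's formula for $h$ gives
\[
 |\xi|\,\|\widehat h(\cdot,\xi)\|_{L^\infty_t}+|\xi|^2\|\widehat h(\cdot,\xi)\|_{L^2_t}
 \lesssim\psi(\xi):=|\xi||\widehat h_0(\xi)|+\|\widehat{f(h)}(\cdot,\xi)\|_{L^2_t},
\]
and $\psi\in L^2$. By Young's inequality in time,
\[
 \|q_2\|_{\cP}\lesssim\Bigl\|\frac r{r+|\xi|^2}\,\psi\Bigr\|_2,
\]
which tends to zero by dominated convergence.

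On an interval $[0,t]\subset I$ on which $u$ exists and $\|w\|_S\le1$, subdivide so that $\|u\|_S+\|h\|_S$ is small on each piece. By \eqref{n1} and \eqref{parabolic}, the recursion \eqref{subdiv} holds for the $\cP$ norm and gives
\[
 \|w\|_{\cP([0,t])}\lesssim_h\|q_1\|_{\cP(I)}+\|q_2\|_{\cP(I)}.
\]
The right-hand side tends to zero. A continuity argument extends $u$ and this bound to all of $I$, which proves both assertions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} P.~Bechouche and A.~J\"ungel, \emph{Inviscid limits of the complex Ginzburg--Landau equation}, Comm. Math. Phys. \textbf{214} (2000), 201--226.

\bibitem{BS} J.~L. Bona and R.~Smith, \emph{The initial-value problem for the Korteweg--de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A \textbf{278} (1975), 555--601.

\bibitem{CW} T.~Cazenave and F.~B. Weissler, \emph{The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$}, Nonlinear Anal. \textbf{14} (1990), 807--836.

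\bibitem{CGZ1} X.~Cheng, C.-Y. Guo, and Y.~Zheng, \emph{The limit theory of energy-critical complex Ginzburg--Landau equation}, Acta Math. Sin. (Engl. Ser.) \textbf{41} (2025), 3003--3019.

\bibitem{CGZ2} X.~Cheng, C.-Y. Guo, and Y.~Zheng, \emph{Global weak solution of 3-D focusing energy-critical nonlinear Schr\"odinger equation}, J. Math. Pures Appl. \textbf{214} (2026), Paper No. 103947.

\bibitem{CGZ3} X.~Cheng, C.-Y. Guo, and Y.~Zheng, \emph{Classification of solutions to the energy-critical complex Ginzburg--Landau equation and application to NLS}, arXiv:2402.18347 (2026 version).

\bibitem{CLSZ} X.~Cheng, Z.~Lyu, C.~Sun, and Y.~Zheng, \emph{Long time dynamics for complex Ginzburg--Landau equations on three-dimensional Riemannian manifolds}, arXiv:2610.11581.

\bibitem{CWe} F.~M. Christ and M.~I. Weinstein, \emph{Dispersion of small amplitude solutions of the generalized Korteweg--de Vries equation}, J. Funct. Anal. \textbf{100} (1991), 87--109.

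\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao, \emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$}, Ann. of Math. \textbf{167} (2008), 767--865.

\bibitem{Dodson} B.~Dodson, \emph{Global well-posedness and scattering for the focusing, cubic Schr\"odinger equation in dimension $d=4$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019), 139--180.

\bibitem{GXZ} L.~Gao, J.~Xin, and Y.~Zheng, \emph{Singular limits for general energy-critical complex Ginzburg--Landau equations}, arXiv:2608.24088.

\bibitem{Haj} P.~Haj{\l}asz, \emph{Sobolev spaces on an arbitrary metric space}, Potential Anal. \textbf{5} (1996), 403--415.

\bibitem{HW} C.~Huang and B.~Wang, \emph{Inviscid limit for the energy-critical complex Ginzburg--Landau equation}, J. Funct. Anal. \textbf{255} (2008), 681--725.

\bibitem{Kato} T.~Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{46} (1987), 113--129.

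\bibitem{KT} M.~Keel and T.~Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{KM} C.~E. Kenig and F.~Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. \textbf{166} (2006), 645--675.

\bibitem{KV} R.~Killip and M.~Visan, \emph{The focusing energy-critical nonlinear Schr\"odinger equation in dimensions five and higher}, Amer. J. Math. \textbf{132} (2010), 361--424.

\bibitem{KP} N.~V. Krylov and E.~Priola, \emph{Poisson stochastic process and basic Schauder and Sobolev estimates in the theory of parabolic equations}, Arch. Ration. Mech. Anal. \textbf{225} (2017), 1089--1126.

\bibitem{MN} S.~Machihara and Y.~Nakamura, \emph{The inviscid limit for the complex Ginzburg--Landau equation}, J. Math. Anal. Appl. \textbf{281} (2003), 552--564.

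\bibitem{Pecher} H.~Pecher, \emph{Solutions of semilinear Schr\"odinger equations in $H^s$}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{67} (1997), 259--296.

\bibitem{RV} E.~Ryckman and M.~Visan, \emph{Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$}, Amer. J. Math. \textbf{129} (2007), 1--60.

\bibitem{SZ} Q.~Su and Z.~Zhao, \emph{Scattering below the ground state for the three-dimensional focusing energy-critical NLS}, arXiv:2609.30228.

\bibitem{TV} T.~Tao and M.~Visan, \emph{Stability of energy-critical nonlinear Schr\"odinger equations in high dimensions}, Electron. J. Differential Equations (2005), No. 118.

\bibitem{Visan} M.~Visan, \emph{The defocusing energy-critical nonlinear Schr\"odinger equation in higher dimensions}, Duke Math. J. \textbf{138} (2007), 281--374.

\bibitem{Wang} B.~Wang, \emph{The limit behavior of solutions for the Cauchy problem of the complex Ginzburg--Landau equation}, Comm. Pure Appl. Math. \textbf{55} (2002), 481--508.

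\bibitem{Wu} J.~Wu, \emph{The inviscid limit of the complex Ginzburg--Landau equation}, J. Differential Equations \textbf{142} (1998), 413--433.

\end{thebibliography}

\end{document}
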